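\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref,microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Sharp Area Inequality for Minimal Surfaces]{A Sharp Area Inequality for Minimal Surfaces in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C24, 49Q20}
\keywords{Minimal submanifold, sphere, higher codimension, volume gap, Veronese surface, stationary varifold}

\begin{document}

\begin{abstract}
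Consider a closed minimal surface $M$ in a unit sphere of any dimension, and let $1/d$ be the mean value of $\ip xy^2$ over pairs of points of $M$. We prove that
$$
 \operatorname{Area}(M)\ge\pi(d+1),
$$
with equality only for the great sphere and the Veronese surface. There is no assumption on the topology or the codimension, and singularities are allowed. In particular, the Veronese surface has least area among minimal surfaces that are spherical $2$-designs in $\Sn^N$, $N\ge4$. The inequality is the two-dimensional case of a sharp integral inequality for minimal submanifolds of all dimensions, whose equality cases are the great spheres and the Veronese embeddings of the projective spaces.
\end{abstract}

\maketitle

\section{Introduction}
Consider a minimal immersion
$F:M^n\to\Sn^{n+q}(1)\subset\mathbb R^{n+q+1}$
of a closed manifold, $n\ge2$. Write $h$ for its second fundamental form, $S=|h|^2$, and $|M|$ for its volume. The moment matrix and the \emph{effective dimension} of $F$ are
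\begin{equation}\label{eq:d}
 \I=\frac1{|M|}\int_MF\otimes F,\qquad
 d=\frac1{\operatorname{tr}\I^2}.
\end{equation}
Thus $1/d$ is the mean of $\ip xy^2$ over pairs of points of the submanifold. One always has $n+1\le d\le n+q+1$. The lower bound is attained exactly when the image is a great sphere. The upper bound is attained exactly when $\I$ is a multiple of the identity. Since $\int_MF=0$, this says that $M$ is a spherical $2$-design in the sense of Delsarte, Goethals, and Seidel~\cite{DGS}: every polynomial of degree at most two has the same mean on $M$ as on the sphere. The aim of this paper is a sharp lower bound for the area of a minimal surface in terms of $d$.

There are two classical ways to separate a minimal submanifold from the great spheres. The first uses curvature. After Simons~\cite{Simons} and Chern, do Carmo, and Kobayashi~\cite{CdCK}, the bound $\max S\ge2n/3$ for non-totally geodesic submanifolds was obtained in every codimension by Li and Li~\cite{LiLi} and Chen and Xu~\cite{ChenXu}. For $n\ge3$ it was improved by Li and Zhao~\cite{LiZhao}, Lei~\cite{Lei}, and Xu and Zhao~\cite{XuZhao}. Ge, Jia, and Li~\cite{GJL} have now reached the optimal value $n$. Dimension two is exceptional. The Veronese surface has $S=4/3$, below the Clifford value, and $\max S$ has no gap above $4/3$; see \cite[Remark~1.2]{LiZhao}.

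The second way uses volume. Cheng, Li, and Yau~\cite{CLY} derived from heat kernel comparison a lower bound for the volume of a linearly full minimal submanifold. It grows linearly with the codimension, with a small coefficient that is not sharp. For hypersurfaces, the Solomon--Yau conjecture predicts that the next volume after that of the great sphere belongs to a Clifford hypersurface. Marques and Neves~\cite{MN} proved this in $\Sn^3$, Ilmanen and White~\cite{IW} proved an asymptotically sharp version for topologically nontrivial minimizing cones, and the recent preprint~\cite{OpenAI} proves the conjecture in all dimensions. Further volume estimates are due to Ge and Li~\cite{GeLi}.

Much less is known about sharp volume bounds in higher codimension. Here too the Veronese surface lies below the Clifford torus, since its area is $6\pi<2\pi^2$. One expects $6\pi$ to be the least area of a non-totally geodesic closed minimal surface in any sphere. This holds for two-spheres by Calabi~\cite{Calabi} and for projective planes by Li and Yau~\cite{LiYau}. Their arguments depend on the topology of the surface. The following estimate does not, and it is attained at both $4\pi$ and $6\pi$.

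\begin{theorem}\label{thm:area}
Let $F:M^2\to\Sn^{2+q}(1)$ be a closed minimal immersion of effective dimension $d$. Then
\begin{equation}\label{eq:area}
 |M|\ge\pi(d+1).
\end{equation}
Equality holds if and only if $F$ is an embedding onto a great two-sphere or onto a Veronese surface in a great four-sphere.

The same inequality, with the same two equality cases, holds for the mass of every nonzero stationary $2$-varifold in $\Sn^{2+q}(1)$ whose density is at least one almost everywhere.
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $F:M^2\to\Sn^{2+q}(1)$ be a closed minimal immersion, $q\ge2$.
\begin{enumerate}
\item[(i)] If $M$ is a spherical $2$-design, then $|M|\ge\pi(q+4)\ge6\pi$, and $|M|=6\pi$ only for the Veronese surface.
\item[(ii)] If the image of the area measure is invariant under a subgroup of $O(q+3)$ whose nonzero invariant subspaces all have dimension at least $m$, then $|M|\ge\pi(m+1)$.
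\item[(iii)] There is $\varepsilon_q>0$, depending only on $q$, such that $d>5-\varepsilon_q$ implies $|M|\ge6\pi$.
\item[(iv)] There is always a unit vector $a$ with
\[
 \int_M\ip Fa^2\ge\frac{\pi|M|}{|M|-\pi}>\pi.
\]
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:area} comes from an inequality valid in every dimension. For two points of $M$ with distinct images $x,y$, let $y^\perp$ be the component of $y$ in the normal space at the first point, and put
\[
 k(x,y)=\frac{y^\perp}{1-\ip xy}.
\]
As $y$ approaches $x$ in a unit direction $v$, this vector tends to $h(v,v)$. By a \emph{Veronese submanifold} we mean the first standard minimal embedding of $\mathbb{RP}^m$, $\mathbb{CP}^m$, $\mathbb{HP}^m$ $(m\ge2)$, or $\mathbb{OP}^2$ in a great subsphere.

\begin{theorem}\label{thm:general}
Let $n\ge2$, and let $F:M^n\to\Sn^{n+q}(1)$ be a closed connected minimal immersion of effective dimension $d$. Then
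\begin{equation}\label{eq:general}
 \frac1{|M|^2}\iint_{M\times M}|k|^2\ge\frac{d-n-1}{d+1}.
\end{equation}
For $n\ge3$ this is equivalent to
\begin{equation}\label{eq:riesz}
 \frac1{|M|^2}\iint_{M\times M}\frac1{|x-y|^2}
 \le\frac12+\frac{n+2}{2(n-2)(d+1)}.
\end{equation}
Equality holds if and only if $F$ is a Riemannian covering of a great sphere or of a Veronese submanifold.
\end{theorem}

\begin{remark}
We do not prove the bound $6\pi$ for all non-totally geodesic minimal surfaces. When $3<d<5$, the right side of \eqref{eq:area} is smaller than $6\pi$, and Corollary~\ref{cor:gap}\textup{(iii)} covers only the upper end of this range. For comparison, the Clifford torus has $d=4$ and area $2\pi^2>5\pi$. The equilateral torus in $\Sn^5$ has $d=6$ and area $4\pi^2/\sqrt3$, within four percent of the bound $7\pi$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:area} has no literal analogue for all Veronese submanifolds. The Veronese $\mathbb{RP}^4$ has $d=14$ and volume $\frac{25}8|\Sn^4|$. The union of three mutually orthogonal great four-spheres has $d=15$ and the smaller volume $3|\Sn^4|$.
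\end{remark}

The proof uses only the first variation formula. A standard computation gives the mean of $|k|^2$ with the weight $(1-\ip xy)^2$, and the difficulty is to remove this weight. We differentiate $|k(x,y)|^2$ in $y$, in the direction of the tangential part of $x$. The derivative is a square plus a term that changes sign when $x$ and $y$ are exchanged. The second term disappears on integrating over $M\times M$. With a suitable multiplier, the deficit in \eqref{eq:general} then becomes the integral of two squares. For surfaces, the monotonicity formula expresses the unweighted mean of $|k|^2$ through the area.

Several ingredients are known. The vector $k$ is the spherical form of the two-point curvature used in tangent-point energies~\cite{SvdM} and in Andrews' noncollapsing estimate~\cite{Andrews}. Comparing the two points by the reflection that exchanges them is a device of Andrews~\cite{Andrews} and Brendle~\cite{Brendle}, who use it in a maximum principle for hypersurfaces. The area formula \eqref{eq:density} is the monotonicity identity behind the multiplicity bound of Li and Yau~\cite{LiYau}. The new ingredient is the identity in Proposition~\ref{prop:identity}.

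Section~\ref{sec:prelim} fixes the notation and records the standard consequences of stationarity. Section~\ref{sec:global} establishes the two-point identity. Section~\ref{sec:proof} treats the equality cases and proves the results above. The pointwise calculations are collected in Appendix~\ref{sec:algebra}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Write $\Sn=\Sn^{n+q}(1)$, with $n\ge2$. We work with varifolds, which treats immersed and singular submanifolds together; see \cite{Allard,Simon}.

Let $\mathcal G$ be the compact manifold of pairs $(x,P)$, where $x\in\Sn$ and $P\subset T_x\Sn$ is an $n$-plane. An $n$-varifold is a finite Borel measure $V$ on $\mathcal G$, assumed nonzero throughout. We denote its mass by $|V|$ and its projection to $\Sn$ by $\mu$. It is stationary if
\[
 \int\operatorname{div}_PX\,dV(x,P)=0
\]
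for every smooth vector field $X$ on $\Sn$. In that case the monotonicity formula shows that the density
\[
 \theta(x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\omega_nr^n}
\]
exists and is finite at every point; here $\omega_n$ is the volume of the unit $n$-ball. In particular $\mu$ has no atoms.

A closed minimal immersion defines a stationary varifold, namely the image of its volume measure under $p\mapsto(F(p),dF(T_pM))$. Then $|V|=|M|$, and $\theta(x)$ is the number of preimages of $x$.

From now on $V$ is stationary. For a function $u$ of two elements $(x,P)$ and $(y,P')$ of $\mathcal G$, put
\[
 \E[u]=\frac1{|V|^2}\iint u\,dV(x,P)\,dV(y,P').
\]
The set $\{x=y\}$ has measure zero and will be ignored. Let $v^\perp$ and $v^{\perp'}$ be the components of $v\in\mathbb R^{n+q+1}$ orthogonal to $\mathbb Rx\oplus P$ and to $\mathbb Ry\oplus P'$, respectively. Define
\begin{gather*}
 c=\ip xy,\qquad s=1-c=\tfrac12|x-y|^2,\\
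 k=\frac{y^\perp}s,\qquad k'=\frac{x^{\perp'}}s,\qquad
 \kappa=|k|^2,\qquad \kappa'=|k'|^2.
\end{gather*}
Exchanging the two points preserves $\E$ and $s$, and exchanges $\kappa$ with $\kappa'$. In agreement with \eqref{eq:d}, set
\begin{equation}\label{eq:t}
 \frac1d=\E[c^2],\qquad t=\frac{d-n-1}{d+1}.
\end{equation}

\subsection{The first variation formula}
The orthogonal projection of $x$ to $P'$ is
\begin{equation}\label{eq:xi}
 \xi=x-cy-sk',\qquad\text{and}\qquad
 |\xi|^2=s(2-s)-s^2\kappa'.
\end{equation}
Fix $(x,P)$. For a function $f$ of $y\in\Sn$, let $\partial_\xi f$ be its derivative at $y$ in the direction $\xi$, and put
\[
 \D f=\partial_\xi f-ncf.
\]
Note that $\partial_\xi c=|\xi|^2=-\partial_\xi s$. The vector field $X(y)=f(y)(x-cy)$ is tangent to $\Sn$, and $\operatorname{div}_{P'}X=\D f$. Hence
\begin{equation}\label{eq:stationary}
 \int\D f\,dV(y,P')=0\qquad\text{for all }f\in C^\infty(\Sn).
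\end{equation}

\begin{lemma}\label{lem:moments}
One has $n+1\le d\le n+q+1$, so that $0\le t<1$, and
\begin{equation}\label{eq:weighted}
 \E[s^2(\kappa-t)]=0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\D1=-nc$ and $\D c=1-(n+1)c^2-s^2\kappa'$. By \eqref{eq:stationary} and symmetry, $\E[c]=0$ and
\[
 \E[s^2]=1+\frac1d,\qquad
 \E[s^2\kappa]=\E[s^2\kappa']=1-\frac{n+1}d.
\]
This proves \eqref{eq:weighted} and $d\ge n+1$. The matrix $\I=|V|^{-1}\int x\otimes x\,d\mu$ has trace one, and $\operatorname{tr}\I^2=\E[c^2]$. The upper bound for $d$ follows from the Cauchy--Schwarz inequality.
\end{proof}

Fix a smooth nondecreasing function $\eta$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Put $\eta_\varepsilon(s)=\eta(s/\varepsilon)$. Then $s\eta_\varepsilon'(s)$ is bounded independently of $\varepsilon$ and is supported in $[\varepsilon,2\varepsilon]$.

\begin{lemma}\label{lem:density}
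The functions $\kappa$ and $\kappa'$ are integrable with respect to $V\times V$. For every $x\in\Sn$,
\begin{align}
 \int\kappa'\,dV(y,P')&=|V|-4\pi\theta(x)&&\text{if }n=2,\label{eq:density}\\
 \int\Bigl(\kappa'+\frac{n-2}s\Bigr)dV(y,P')&=(n-1)|V|&&\text{if }n\ge3.\label{eq:potential}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:xi},
\[
 \D\Bigl(\frac1s\Bigr)=\frac{|\xi|^2}{s^2}-\frac{nc}s
 =n-1-\frac{n-2}s-\kappa'.
\]
Applying \eqref{eq:stationary} to $\eta_\varepsilon(s)/s$ gives
\begin{equation}\label{eq:cutoff}
 \int\eta_\varepsilon\Bigl(\kappa'+\frac{n-2}s\Bigr)dV
 +\int\eta_\varepsilon'\,\frac{|\xi|^2}s\,dV
 =(n-1)\int\eta_\varepsilon\,dV.
\end{equation}
Both terms on the left are nonnegative. Monotone convergence yields $\int\kappa'\,dV\le(n-1)|V|$ for each $x$. Thus $\kappa'$ is integrable on the product, and so is $\kappa$ by symmetry.

If $n\ge3$, the second integral in \eqref{eq:cutoff} is $O(\varepsilon^{n/2-1})$, because $|\xi|^2\le2s$ and $\mu\{s\le2\varepsilon\}=O(\varepsilon^{n/2})$. This proves \eqref{eq:potential}.

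If $n=2$, that integral equals
\[
 2\int\eta_\varepsilon'\,d\mu-\int s\eta_\varepsilon'(1+\kappa')\,dV.
\]
The last term tends to zero by dominated convergence. The function $m(\sigma)=\mu\{s<\sigma\}$ satisfies $m(\sigma)=2\pi\theta(x)\sigma+o(\sigma)$, so
\[
 \int\eta_\varepsilon'\,d\mu
 =-\int_0^\infty\eta_\varepsilon''(\sigma)m(\sigma)\,d\sigma
 \longrightarrow2\pi\theta(x).
\]
This proves \eqref{eq:density}.
\end{proof}

\section{A global two-point identity}\label{sec:global}

\subsection{The reflection defect}
The reflection of $\mathbb R^{n+q+1}$ that exchanges $x$ and $y$ sends $k'$ to $k'-\kappa'(x-y)$. We compare $k$ with this vector, and also with the vector obtained on replacing $\kappa'$ by the constant $t$:
\begin{equation}\label{eq:Z}
 Z=k-k'+\kappa'(x-y),\qquad Z_t=k-k'+t(x-y).
\end{equation}
For fixed $(x,P)$, the function $\kappa$ depends only on the position $y$, not on $P'$, and it is smooth on $\Sn\setminus\{x\}$. It can therefore be used in \eqref{eq:stationary} without any regularity of $V$.

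\begin{proposition}\label{prop:pointwise}
For $x\ne y$ one has
\begin{align}
 \partial_\xi\kappa&=|Z|^2+\kappa-\kappa',\label{eq:derivative}\\
 |Z_t|^2&=|Z|^2+2s(\kappa-t)(\kappa'-t),\label{eq:squares}
\end{align}
and $|Z|^2\le2(\kappa+\kappa')$. With $\gamma=(n+2)/n$, the function
$f=(\gamma+s)(\kappa-t)$ satisfies
\begin{equation}\label{eq:pointwise}
\begin{split}
 \D f={}&\Bigl(\gamma+\frac s2\Bigr)|Z|^2+\frac s2|Z_t|^2-(n+2)(\kappa-t)\\
 &+(\gamma+s)(\kappa-\kappa')+(n+1+t)s^2(\kappa-t).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
The calculation is carried out in Appendix~\ref{sec:algebra}.
\end{proof}

\subsection{Integration over pairs of points}

\begin{proposition}\label{prop:identity}
Every stationary $n$-varifold in $\Sn$, $n\ge2$, satisfies
\begin{equation}\label{eq:identity}
 (n+2)\Bigl(\E[\kappa]-\frac{d-n-1}{d+1}\Bigr)
 =\E\Bigl[\Bigl(\frac{n+2}n+\frac s2\Bigr)|Z|^2+\frac s2|Z_t|^2\Bigr].
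\end{equation}
\end{proposition}
\begin{proof}
Let $f$ be as in Proposition~\ref{prop:pointwise}. For each $(x,P)$, the function $\eta_\varepsilon(s)f$ is smooth on $\Sn$. Apply \eqref{eq:stationary} and then integrate in $(x,P)$. This gives
\[
 \E[\eta_\varepsilon\D f]=\E[\eta_\varepsilon'|\xi|^2f].
\]
Since $|\xi|^2\le2s$, the integrand on the right is bounded by a fixed multiple of $1+\kappa$, and it vanishes unless $\varepsilon\le s\le2\varepsilon$. By Lemma~\ref{lem:density}, the right side tends to zero. Every term in \eqref{eq:pointwise} is bounded by a fixed multiple of $1+\kappa+\kappa'$. Dominated convergence therefore gives $\E[\D f]=0$.

Both terms in the second line of \eqref{eq:pointwise} have mean zero. The first is antisymmetric in the two points, and the second is covered by \eqref{eq:weighted}. What remains is \eqref{eq:identity}.
\end{proof}

\section{Proof of the main inequalities}\label{sec:proof}

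We first identify the immersions for which the right side of \eqref{eq:identity} vanishes. We use Sakamoto's classification~\cite{Sakamoto}: if a complete connected manifold of dimension $n\ge2$ is isometrically immersed in a sphere so that every geodesic is mapped to a circle, then it covers either a round $n$-sphere or the first standard embedding of a projective space in a totally umbilical subsphere.

\begin{lemma}\label{lem:rigidity}
Let $F:M^n\to\Sn$ be a closed connected minimal immersion. Suppose that, for some constant $t$, the vectors $Z$ and $Z_t$ in \eqref{eq:Z} vanish at all pairs of points with distinct images. Then $|h(v,v)|^2=t$ for every unit tangent vector $v$, and $F$ is a Riemannian covering of a great sphere or of a Veronese submanifold.
\end{lemma}
\begin{proof}
Since $Z-Z_t=(\kappa'-t)(x-y)$, we have $\kappa'=t$ at all such pairs. Hence also $\kappa=t$.

Let $\sigma(r)$ be the image of a geodesic with unit tangent $v(r)$. Put $u=h(v,v)$ and $w=(\nabla_vh)(v,v)$, and let $A_u$ be the shape operator in the direction $u$. In $\mathbb R^{n+q+1}$,
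\begin{equation}\label{eq:frenet}
 \sigma''=u-\sigma,\qquad u'=-A_uv+w.
\end{equation}
Take $x=\sigma(0)$ and $y=\sigma(r)$ with $r>0$ small. Taylor's formula gives
\[
 s=\frac{r^2}2+O(r^4),\qquad
 y^\perp=\frac{r^2}2u(0)+\frac{r^3}6w(0)+O(r^4).
\]
Applying the same expansion to the reversed geodesic, we obtain
\[
 k=u(0)+\frac r3w(0)+O(r^2),\qquad
 k'=u(r)-\frac r3w(r)+O(r^2).
\]
The first formula shows that $|u(0)|^2=t$. By \eqref{eq:frenet},
\[
 (k')^\perp=u(0)+\frac{2r}3w(0)+O(r^2),
 \qquad (x-y)^\perp=O(r^2).
\]
Consequently
\[
 0=Z_t^\perp=-\frac r3w(0)+O(r^2),
\]
and $w(0)=0$. The geodesic was arbitrary, so $|h(v,v)|^2=t$ and $(\nabla_vh)(v,v)=0$ for all unit vectors $v$.

Differentiating $|h(v,v)|^2=t$ along the unit sphere of a tangent space gives $\ip{h(v,v)}{h(v,e)}=0$ for $e\perp v$. Thus $A_uv=tv$, and \eqref{eq:frenet} yields $\sigma'''=-(1+t)\sigma'$. Every geodesic is therefore a circle, and Sakamoto's theorem applies. Since $\int_MF=0$, any affine subspace containing the image passes through the origin. The subsphere in that theorem is therefore a great subsphere.
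\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
The right side of \eqref{eq:identity} is nonnegative, which proves \eqref{eq:general}. For $n\ge3$, formula \eqref{eq:potential} gives
\[
 \E\bigl[|x-y|^{-2}\bigr]=\frac{n-1-\E[\kappa]}{2(n-2)}.
\]
Since $n-1-t=n-2+(n+2)/(d+1)$, the inequalities \eqref{eq:general} and \eqref{eq:riesz} are equivalent.

If equality holds, then $Z=Z_t=0$ almost everywhere. By continuity they vanish at all pairs with distinct images, and Lemma~\ref{lem:rigidity} applies.

Conversely, consider a great sphere or a Veronese submanifold. Its geodesics are circles, and $|h(v,v)|^2$ is a constant $t_0$ on the unit tangent bundle~\cite{Sakamoto}. With $\omega^2=1+t_0$, the geodesic from $x$ in the direction $v$ is
\[
 y=x+\frac{\sin\omega r}\omega\,v
   +\frac{1-\cos\omega r}{\omega^2}\bigl(h(v,v)-x\bigr).
\]
Along it $s=(1-\cos\omega r)/\omega^2$ and $k=h(v,v)$. Any two points are joined by a geodesic, so $\kappa\equiv t_0$. By \eqref{eq:weighted}, $t_0=t$, and equality holds in \eqref{eq:general}. Passing to a finite covering changes neither side.
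\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:area}}]
Let $V$ be a stationary $2$-varifold with $\theta\ge1$ at $\mu$-almost every point, and put
\[
 \bar\theta=\frac1{|V|}\int\theta\,d\mu\ge1.
\]
By \eqref{eq:density}, $\E[\kappa]=1-4\pi\bar\theta/|V|$. By \eqref{eq:t}, $1-t=4/(d+1)$. Substituting in \eqref{eq:identity} gives the exact formula
\begin{equation}\label{eq:exact-area}
 \frac1{d+1}-\frac{\pi\bar\theta}{|V|}
 =\frac1{32}\,\E\bigl[(4+s)|Z|^2+s|Z_t|^2\bigr].
\end{equation}
Hence $|V|\ge\pi(d+1)\bar\theta\ge\pi(d+1)$.

Suppose that $|V|=\pi(d+1)$. Then $Z=Z_t=0$ almost everywhere. By continuity this holds for all $(x,P),(y,P')\in\operatorname{spt}V$ with $x\ne y$, and so $\kappa'=t$ at all these pairs. Every $x\in\operatorname{spt}\mu$ is the base point of an element of $\operatorname{spt}V$. Formula \eqref{eq:density} now gives
\[
 \theta(x)=\frac{(1-t)|V|}{4\pi}=1
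 \qquad\text{for every }x\in\operatorname{spt}\mu.
\]

By Allard's regularity theorem~\cite{Allard}, a stationary varifold with $\theta\ge1$ almost everywhere is a smooth embedded minimal submanifold of multiplicity one near each point of density one. Thus $V$ is a closed embedded minimal surface. If $V$ comes from an immersion $F$, then $\theta\equiv1$ on the image also shows that $F$ is injective.

Apply Lemma~\ref{lem:rigidity} to each component, with the common constant $t$. Either $t=0$ and all components are great spheres, or $t=1/3$ and all are Veronese surfaces. The total area $4\pi/(1-t)$ is $4\pi$ in the first case and $6\pi$ in the second. Hence there is only one component.

Conversely, a great sphere has $d=3$ and area $4\pi$. The Veronese surface has area $6\pi$. It is invariant under the irreducible action of $SO(3)$ on $\mathbb R^5$, so its moment matrix is scalar on $\mathbb R^5$ and $d=5$.
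\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:gap}}]
For a spherical $2$-design, $d=q+3$, and (i) follows from Theorem~\ref{thm:area}.

Let $p$ be the largest eigenvalue of $\I$. Since $\I$ is positive semidefinite with trace one, $1/d\le p$. In (ii), the eigenspace of $p$ is invariant under the group. It has dimension at least $m$, so $p\le1/m$ and $d\ge m$. This proves (ii). If $a$ is a unit vector in that eigenspace, then
\[
 \int_M\ip Fa^2=p|M|\ge\frac{|M|}d\ge\frac{\pi|M|}{|M|-\pi},
\]
which proves (iv).

Suppose that (iii) fails. Then there are closed minimal immersions $F_j:M_j\to\Sn^{2+q}(1)$ with $|M_j|<6\pi$ and $d_j>5-1/j$. A subsequence of the associated varifolds converges to a nonzero stationary varifold $V$ with $|V|\le6\pi$ and $d\ge5$. By the monotonicity formula, $V$ has density at least one on its support. The varifold form of Theorem~\ref{thm:area} shows that $V$ is a Veronese surface of multiplicity one.

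By Allard's theorem, $F_j(M_j)$ is a smooth normal graph over this surface for large $j$. It is therefore a minimal projective plane of area less than $6\pi$. This is impossible, since every minimal projective plane in a unit sphere has area at least $6\pi$ by Li and Yau~\cite{LiYau}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:pointwise}}\label{sec:algebra}

\subsection{The two squares}
From the definitions,
\[
 \ip kx=\ip{k'}y=0,\qquad
 \ip ky=s\kappa,\qquad \ip{k'}x=s\kappa',\qquad |x-y|^2=2s.
\]
Hence, for every real number $a$,
\begin{equation}\label{eq:quadratic}
\begin{split}
 |k-k'+a(x-y)|^2
 &=|k-k'|^2-2as(\kappa+\kappa')+2a^2s\\
 &=|k-k'|^2-2s\kappa\kappa'+2s(\kappa-a)(\kappa'-a).
\end{split}
\end{equation}
Taking $a=\kappa'$ gives
\begin{equation}\label{eq:Znorm}
 |Z|^2=|k-k'|^2-2s\kappa\kappa'
 =\kappa+\kappa'-2\ip k{k'}-2s\kappa\kappa'.
\end{equation}
In particular $|Z|^2\le2(\kappa+\kappa')$. Taking $a=t$ in \eqref{eq:quadratic} gives \eqref{eq:squares}.

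\subsection{The derivative of \texorpdfstring{$\kappa$}{kappa}}
The projection $v\mapsto v^\perp$ is fixed when $y$ varies. By \eqref{eq:xi},
\[
 \partial_\xi|y^\perp|^2
 =2\ip{sk}{x-cy-sk'}
 =-2cs^2\kappa-2s^2\ip k{k'}.
\]
Using $\partial_\xi s=-|\xi|^2$ and $c+s=1$, we obtain
\[
\begin{split}
 \partial_\xi\kappa
 &=\frac{\partial_\xi|y^\perp|^2}{s^2}+\frac{2\kappa|\xi|^2}s\\
 &=-2c\kappa-2\ip k{k'}+2\kappa(2-s-s\kappa')\\
 &=2\kappa-2\ip k{k'}-2s\kappa\kappa'.
\end{split}
\]
Comparison with \eqref{eq:Znorm} proves \eqref{eq:derivative}.

\subsection{The multiplier}
The constant $\gamma=(n+2)/n$ is chosen so that the terms linear in $s$ cancel in
\[
\begin{split}
 \D(\gamma+s)
 &=-s(2-s)+s^2\kappa'-n(1-s)(\gamma+s)\\
 &=-(n+2)+s^2(n+1+\kappa').
\end{split}
\]
For $f=(\gamma+s)(\kappa-t)$, the product rule and \eqref{eq:derivative} give
\[
\begin{split}
 \D f
 &=(\gamma+s)\,\partial_\xi\kappa+(\kappa-t)\,\D(\gamma+s)\\
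 &=(\gamma+s)|Z|^2+s^2(\kappa-t)(\kappa'-t)-(n+2)(\kappa-t)\\
 &\qquad+(\gamma+s)(\kappa-\kappa')+(n+1+t)s^2(\kappa-t).
\end{split}
\]
By \eqref{eq:squares}, $s^2(\kappa-t)(\kappa'-t)=\frac s2\bigl(|Z_t|^2-|Z|^2\bigr)$. Substituting this proves \eqref{eq:pointwise}. \qed

\end{document}
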